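\documentclass[paper=a4, fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,sectsty}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}
\sectionfont{\centering\normalfont\scshape\large}
\subsectionfont{\normalfont\bfseries}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{conv}{Conventions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
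\newcommand{\Sg}{\mathfrak S}
\newcommand{\ff}{\mathsf f}
\newcommand{\fg}{\mathsf g}
\newcommand{\fh}{\mathsf h}
\newcommand{\fc}{\mathsf c}
\newcommand{\Ver}{\mathsf V}
\newcommand{\db}{\dot\beta}

\begin{document}

\begin{center}
\LARGE Graded super duality for arbitrary heads\\ and in odd characteristic
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent\textsc{Abstract}: We extend Leonard's graded super duality in two directions. The ground field may have any characteristic other than $2$, and the finite-rank part of the Levi subalgebra (the head) need not act through category $\cO$. In positive characteristic the duality becomes a derived equivalence, and no abelian equivalence matches the Verma modules. The two categories, their Hecke actions and the equivalence have graded lifts if and only if the head and its Hecke action do. The proof rests on a homogeneous presentation of a common quotient of the two categories. We construct the required gradings for $GL(m|n)$ in odd characteristic, and deduce graded super duality in bounded depth for every parabolic type.
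\end{abstract}

\section{Introduction}

Since the work of Brundan \cite{Bru}, parabolic categories $\cO$ for the complex Lie superalgebra $\mf{gl}_{m|n}$ have been studied as categorifications of $\mf{sl}_\ZZ$-modules $\mathbb M$. Here $\mathbb M$ is a tensor product of exterior powers of the natural module $\mathbb V$ and its dual $\mathbb W$. Super duality, conjectured in \cite{CWZ,CW} and proved by Cheng and Lam \cite{CL}, lifts the isomorphism
\begin{equation}\label{eq:wedge}
\mathbb M\otimes\bigwedge\nolimits^\infty\mathbb V\cong\mathbb M\otimes\bigwedge\nolimits^\infty\mathbb W
\end{equation}
to an equivalence $\cO^{++}_0\simeq\cO^{++}_1$ of infinite-rank categories. Building on \cite{LW,BLW}, Leonard \cite{Leo} proved that \eqref{eq:wedge} has a unique tensor product categorification. He deduced that both categories have Koszul graded lifts and that super duality is graded.

This argument uses the highest weight structure of the category attached to $\mathbb M$, and it uses characteristic zero. In characteristic $p$ the Lie algebra $\mf{sl}_\ZZ$ is replaced by $\widehat{\mf{sl}}_p$, and the reduction to finite intervals is no longer available. The statement itself also fails (Proposition~\ref{prop:noabelian}). In this paper we find and prove a form of graded super duality that needs neither hypothesis.

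Let $\Bbbk$ be a field of characteristic different from $2$. Take a finite-dimensional superspace $A$ and a countable-dimensional superspace $X$ of pure parity $\epsilon$, and write
\[
\mf g=\mf{gl}(A\oplus X)=\mf u^-\oplus\mf{gl}(A)\oplus\mf{gl}(X)\oplus\mf u^+ .
\]
A \emph{head} is a category $\mc C$ of $\mf{gl}(A)$-modules, possibly with divided powers, that satisfies mild closure conditions (Definition~\ref{def:head}). It may be a parabolic category $\cO$, a category of $GL(A)$-modules, or the category of all $\mf{gl}(A)$-modules. Let $\cO^\pm_\epsilon(\mc C)$ be the category of $\mf g$-modules that are polynomial over $GL(X)$, lie in $\mc C$ over $\mf{gl}(A)$, and carry divided powers of $\mf u^\pm$. The sign is irrelevant in characteristic zero. In Theorem~\ref{thm:SD} we construct, for every head, an equivalence
\begin{equation}\label{eq:main}
D\big(\cO^-_\epsilon(\mc C)\big)\simeq D\big(\cO^+_{1-\epsilon}(\mc C)\big).
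\end{equation}
It is an abelian equivalence in characteristic zero. For purely even $A$ it relates modules over the supergroup $GL(m|\infty)$ to the modular parabolic category $\cO$ of $\mf{gl}_{m+\infty}$.

Our main result is Theorem~\ref{thm:graded}. The degenerate affine Hecke algebras act on the powers of the functor $A^*\otimes-$ on $\mc C$, and there are similar actions on $\cO^\pm_\epsilon(\mc C)$. Under a finiteness condition, a graded lift of $\mc C$ with its action produces graded lifts of $\cO^\pm_\epsilon(\mc C)$, of their actions, and of \eqref{eq:main}. The existence of a graded lift of $\mc C$ is also necessary. Over $\mathbb C$ the lifts of \cite{BLW} supply the input for Leonard's categories. In odd characteristic we supply it for $GL(m|n)$ in Proposition~\ref{prop:GL}. Theorem~\ref{thm:types} then gives graded super duality for every parabolic type and every odd prime, on each subquotient of bounded depth.

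In place of a uniqueness theorem we use generators and relations. The multilinear weight spaces of a module in $\cO^\pm_\epsilon(\mc C)$ form an object of a category $\mc M(\mc C)$ that depends on neither $\epsilon$ nor the sign. Theorem~\ref{thm:presentation} shows that $\mc M(\mc C)$ is obtained from $\mc C$ by adjoining one red strand in the sense of Webster \cite{Web1}. These relations are homogeneous. The categories $\cO^\pm_\epsilon(\mc C)$ are recovered from gradable objects of $\mc M(\mc C)$.

Several ingredients come from earlier work. For $A=0$, \eqref{eq:main} is Donkin's Ringel self-duality of Schur algebras \cite{Don}. The description of $\mf g$-modules by maps in a tensor category follows Etingof \cite{Eti} and Sam and Snowden \cite{SS}. Divided powers on one side only are familiar from modular category $\cO$ and from Gaitsgory's mixed quantum group \cite{Gai}. The Hecke action on multilinear weight spaces is a form of the centralizer construction of Cherednik and Olshanski. Our change of generators is a relative version of the isomorphisms in \cite{BK,Rou} and of their higher level forms in \cite{Web2,MaS}. For tensor products with an arbitrary 2-representation of $\mf{sl}_2$, see McMillan's work \cite{McM} on Rouquier's construction. Permutation modules are graded as in \cite{SW,MiS}. For periodicity and finite subquotients of category $\cO$ with divided powers in the purely even case, see \cite{And,Zhu}.

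We make no claim of Koszulity or uniqueness for our graded lifts, and we do not treat characteristic $2$ or quantum groups. For general parabolic types in characteristic $p$, \eqref{eq:main} holds in unbounded depth, but we do not prove that the gradings for different depths can be chosen compatibly.

Section~\ref{sec:pol} collects facts on polynomial modules. Section~\ref{sec:M} introduces $\mc M(\mc C)$ and its homogeneous presentation. Super duality is proved in Section~\ref{sec:O}, and the graded lifts are constructed in Section~\ref{sec:graded}.

\begin{conv}
Let $I$ be the image of $\ZZ$ in $\Bbbk$. Modules over Lie superalgebras are supermodules and morphisms are even. In a weight module the parity of a vector is determined by its weight. Algebras are locally unital, $\mc A=\bigoplus 1_\mu\mc A1_\nu$, and $\mc A\Mod$ is the category of all modules $M=\bigoplus 1_\nu M$. We call $\mc A$ \emph{locally finite} if each $1_\mu\mc A1_\nu$ is finite-dimensional. A graded lift of $\mc A\Mod$ is given by a $\ZZ$-grading on $\mc A$ for which the $1_\nu$ are homogeneous. Derived categories are unbounded.
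\end{conv}

\section{Polynomial modules}\label{sec:pol}

Take $\epsilon\in\{0,1\}$ and let $X=X_\epsilon$ be a superspace with a countable basis of parity $\epsilon$. For either parity $GL(X)$ is the ordinary group $GL_\infty$. A \emph{polynomial module} is a sum $M=\bigoplus_{j\geq0}M_j$, where $M_j$ is a module over the Schur algebra $S(\infty,j)$. This algebra is Morita equivalent to the quasi-hereditary algebra $S(j,j)$, so it has finite global dimension.

For a composition $\gamma$, let $\Gamma^\gamma$, $S^\gamma$ and $\bigwedge^\gamma$ be the tensor products of divided, symmetric and exterior powers of the ordinary vector space underlying $X$. Then $\Hom(\Gamma^\gamma,M)$ is the weight space $M_\gamma$, and $\Hom(M,S^\gamma)=M_\gamma^*$. Write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl and dual Weyl modules. We say that $M$ is \emph{$\Delta$-filtered} if each $M_j$ has a finite filtration by direct sums of Weyl modules, and we define \emph{$\nabla$-filtered} similarly. Both classes are closed under sums, summands, tensor products and restriction to Levi subgroups. The second is also closed under products in each degree. Exterior powers belong to both.

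A \emph{symmetric sequence} is a sequence $N=(N_j)_{j\geq0}$ of modules over the symmetric groups $\Sg_j$. Let $\Sg_j$ act on $X^{\otimes j}$ with Koszul signs. The Schur functor $\ff=\ff_\epsilon$, its right adjoint $\fg$ and its left adjoint $\fh$ are given by
\[
(\ff M)_j=\Hom_{GL(X)}(X^{\otimes j},M_j),\quad
(\fg N)_j=(X^{\otimes j}\otimes N_j)^{\Sg_j},\quad
(\fh N)_j=(X^{\otimes j}\otimes N_j)_{\Sg_j}.
\]
We have $\ff\fg\cong1\cong\ff\fh$. The functor $\ff$ is exact, and it is symmetric monoidal for the induction product of symmetric sequences. Frobenius reciprocity gives
\begin{equation}\label{eq:proj}
\fg(\ff X\otimes N)\cong X\otimes\fg N,\qquad \fh(\ff X\otimes N)\cong X\otimes\fh N.
\end{equation}

\begin{prop}\label{prop:ringel}
The adjoint functors $\Theta=\fh_{1-\epsilon}\ff_\epsilon$ and $\Theta'=\fg_\epsilon\ff_{1-\epsilon}$ restrict to inverse exact equivalences between $\Delta$-filtered and $\nabla$-filtered modules, with $\Theta\Delta(\lambda)\cong\nabla(\lambda')$. They preserve acyclic complexes of such modules. Moreover $M\cong\fg\ff M$ if $M$ is $\Delta$-filtered, and $M\cong\fh\ff M$ if $M$ is $\nabla$-filtered.
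\end{prop}

\begin{proof}
Put $Y^\gamma=\ff_\epsilon\Gamma^\gamma$, the module induced from $\mathrm{sgn}^\epsilon$ on the Young subgroup $\Sg_\gamma$. Then $\fg_\epsilon Y^\gamma=\Gamma^\gamma$ and, since $2\neq0$, $\fh_{1-\epsilon}Y^\gamma=\bigwedge^\gamma$. The functors $\fg$ and $\fh$ are fully faithful. So in degree $j$ the right exact functor $\Theta$ is given by tensoring with $T=\bigoplus_\gamma\bigwedge^\gamma$, and it identifies the Schur algebra with the endomorphism algebra of $T$, preserving weight idempotents. By \cite{Don}, $T$ is a full tilting module and $\Hom(T,\nabla(\lambda'))\cong\Delta(\lambda)$. The first assertion is now Ringel duality \cite{Rin}. The derived functors of $\Theta$ and $\Theta'$ vanish on the respective classes, and they have finite amplitude in each degree $j$. This gives the second assertion. For the last, a $\Delta$-filtered module lies in the image of $\Theta'$, hence of $\fg$, and a $\nabla$-filtered module lies in the image of $\fh$.
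\end{proof}

\section{Adjoining a semi-infinite wedge}\label{sec:M}

\subsection{Recollection of definitions}

The degenerate affine Hecke algebra $AH_j$ is generated by $\Sg_j=\langle s_1,\dots,s_{j-1}\rangle$ and commuting elements $x_1,\dots,x_j$. The relations are $x_{r+1}=s_rx_rs_r+s_r$, and $s_rx_{r'}=x_{r'}s_r$ for $r'\neq r,r+1$.

Let $R_j$ be the quiver Hecke algebra \cite{KL,Rou} of the quiver with vertices $I$ and arrows $i\to i+1$. Its generators $1_{\mathbf i}$ ($\mathbf i\in I^j$), $y_r$ and $\psi_r1_{\mathbf i}$ have degrees $0$, $2$ and $-c_{i_ri_{r+1}}$, where $(c_{ii'})$ is the Cartan matrix. An $AH_j$-module is \emph{integral} if every $x_r$ satisfies a polynomial with roots in $I$. It is enough that $x_1$ does.

We use the isomorphism of \cite{BK,Rou} in the following form. Let $1_{\mathbf i}$ be the projection onto the generalized $\mathbf i$-eigenspace of $(x_1,\dots,x_j)$. There are power series $\kappa_{ii'},\eta_{ii'}$ in two variables, with $\kappa_{ii'}$ invertible, such that
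\begin{equation}\label{eq:BK}
y_r1_{\mathbf i}=(x_r-i_r)1_{\mathbf i},\qquad
\psi_r1_{\mathbf i}=\big(s_r\,\kappa_{i_ri_{r+1}}(y_r,y_{r+1})+\eta_{i_ri_{r+1}}(y_r,y_{r+1})\big)1_{\mathbf i}
\end{equation}
defines an isomorphism between the completions of $R_j$ and $AH_j$ at the integral central characters. Integral modules correspond to $R_j$-modules on which $y_1$ is nilpotent and only finitely many values of $i_1$ occur. We fix any such choice of power series and call it a \emph{normalization}. The quiver Hecke relation $(\psi_1x_2-x_1\psi_1)1_{\mathbf i}=\delta_{i_1,i_2}1_{\mathbf i}$ says that
\begin{equation}\label{eq:kappa}
\kappa_{i_1i_2}+(x_2-x_1)\eta_{i_1i_2}=\delta_{i_1,i_2}\qquad\text{on }1_{\mathbf i}.
\end{equation}

\begin{defn}\label{def:action}
A \emph{Hecke action} on an abelian category $\mc C$ is an exact endofunctor $E$ with $x\in\End(E)$ and $t\in\End(E^2)$ such that $x_r=E^{r-1}xE^{j-r}$ and $s_r=E^{r-1}tE^{j-r-1}$ satisfy the relations of $AH_j$ for all $j$.

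The action is \emph{finite} if $\mc C=\mc A\Mod$ with $\mc A$ locally finite, $E=\mc E\otimes_{\mc A}-$ with each $1_\nu\mc E$ a finitely generated projective right module, and the eigenvalues of $x$ lie in $I$. A \emph{graded lift} of a finite action consists of gradings on $\mc A$ and $\mc E$ such that, for some normalization, the generators of $R_j$ act on $\mc E^{\otimes j}$ homogeneously with the degrees above.
\end{defn}

\subsection{Permutation modules}

\begin{lem}\label{lem:perm}
Let $Y$ be a $\Bbbk\Sg_j$-module induced from a tensor product of trivial and sign modules of a Young subgroup. There is a graded $R_j$-module $Z$ whose completion is the completion of $AH_j\otimes_{\Bbbk\Sg_j}Y$. In particular $\Hom_{\Sg_j}(Y,N)\cong\Hom_{R_j}(Z,N)$ naturally in the integral module $N$. The same holds for right modules.
\end{lem}

\begin{proof}
The isomorphism \eqref{eq:BK} is compatible with induction from parabolic subalgebras, so we may assume that $Y$ is one-dimensional, with each $s_r$ acting as $\chi=\pm1$. We then take induction products in general. Fix an integral central character, and let $N$ be the completion of $AH_j\otimes_{\Bbbk\Sg_j}Y\cong\Bbbk[x_1,\dots,x_j]$ at it. Each $1_{\mathbf i}N$ is free of rank one over $\Bbbk[[y_1,\dots,y_j]]$.

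If $i_r\neq i_{r+1}$ then, by \eqref{eq:kappa}, $\psi_r1_{\mathbf i}$ is a unit multiple of the intertwiner $s_r+(x_r-x_{r+1})^{-1}$. This acts on $N$ by $f\mapsto\big(\chi+(x_r-x_{r+1})^{-1}\big)\,{}^{s_r}\!f$. Hence
\begin{equation}\label{eq:bij}
\psi_r:1_{\mathbf i}N\to1_{s_r\mathbf i}N\text{ is bijective unless }i_r-i_{r+1}\in\{0,\chi\}.
\end{equation}
The algebra $R_j$ has a graded polynomial representation for each orientation of its quiver \cite{Rou}. For one of the two orientations in which all arrows point the same way, its completion $N'$ is also free of rank one in each $1_{\mathbf i}$ and satisfies \eqref{eq:bij}. We claim that $N\cong N'$.

Choose a word $\mathbf i_0$ in which equal letters are adjacent. Then $1_{\mathbf i_0}R_j1_{\mathbf i_0}$ is a tensor product of nil Hecke algebras, so it is a matrix algebra over its centre. Its completion has a unique module that is free of rank one over the power series ring. So there is an isomorphism $1_{\mathbf i_0}N\cong1_{\mathbf i_0}N'$ of modules over it.

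Now pass to the fraction field of the centre. Every $\psi_r1_{\mathbf i}$ with $i_r\neq i_{r+1}$ becomes invertible, so the isomorphism extends to the localizations of $N$ and $N'$. Suppose it takes $1_{\mathbf i}N$ onto $1_{\mathbf i}N'$, and that $i_r\neq i_{r+1}$. Since $\chi\neq-\chi$, one of the two maps $\psi_r$ between the components $\mathbf i$ and $s_r\mathbf i$ is bijective in both $N$ and $N'$. So the isomorphism also takes $1_{s_r\mathbf i}N$ onto $1_{s_r\mathbf i}N'$. The claim follows by induction. The proof for right modules is the same.
\end{proof}

\subsection{The category $\mc M(\mc C)$}

Fix a Hecke action on $\mc C$.

\begin{defn}\label{def:M}
An object of $\mc M=\mc M(\mc C)$ is a symmetric sequence $N$ in $\mc C$ with morphisms
\[
\alpha:EN_j\to N_{j+1},\qquad\beta:N_{j+1}\to EN_j
\]
that intertwine $Es_r$ with $s_{r+1}$ and satisfy the following relations:
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
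\item $s_1\,\alpha\,(E\alpha)=\alpha\,(E\alpha)\,t$ and $(E\beta)\,\beta\,s_1=t\,(E\beta)\,\beta$;
\item $\beta\alpha=x$;
\item $\beta s_1\alpha-(E\alpha)\,t\,(E\beta)=-1$ on $EN_j$ for $j\geq1$.
\end{enumerate}
Morphisms in $\mc M$ commute with $\alpha$, $\beta$ and the symmetric groups.
\end{defn}

\begin{lem}\label{lem:dots}
The operators $x_1=\alpha\beta$ and $x_{r+1}=s_rx_rs_r+s_r$ extend the action of $\Sg_j$ on $N_j$ to an action of $AH_j$. The maps $\alpha$ and $\beta$ intertwine $x,Ex_1,\dots,Ex_j$ on $EN_j$ with $x_1,\dots,x_{j+1}$ on $N_{j+1}$.
\end{lem}

\begin{proof}
By (M2), $\alpha x=x_1\alpha$ and $x\beta=\beta x_1$. By (M3) and (M1),
\[
x_2\alpha=s_1\alpha(\beta s_1\alpha+1)=s_1\alpha\,(E\alpha)\,t\,(E\beta)=\alpha\,(E\alpha)(E\beta)=\alpha\,(Ex_1).
\]
In the same way $\beta x_2=(\beta s_1\alpha+1)\beta s_1=(Ex_1)\beta$. The remaining intertwining relations follow by equivariance. Now $x_1x_2=\alpha(Ex_1)\beta=x_2x_1$, and $x_1$ commutes with $s_r$ for $r\geq2$. These two facts imply all the relations of $AH_j$.
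\end{proof}

Let $\partial:\mc M\to\mc M$ be the functor with $(\partial N)_j=N_{j+1}$ that forgets the last strand. By the lemma, $x_{j+1}$ on $(\partial N)_j$ and $s_{j+1}$ on $(\partial^2N)_j$ define a Hecke action on $\mc M$.

\subsection{A homogeneous presentation}

Suppose now that the action on $\mc C$ is finite. Write $E=\bigoplus_{i\in I}E_i$, and let $y\in\End(E)$ and $\psi\in\End(E^2)$ be given by \eqref{eq:BK}.

\begin{thm}\label{thm:presentation}
The category $\mc M$ is isomorphic to the category of sequences of $R_j$-modules $N_j$ in $\mc C$ with morphisms $\alpha:EN_j\to N_{j+1}$ and $\db:N_{j+1}\to EN_j$ satisfying the following relations:
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item $\alpha$ and $\db$ are linear over $R_1\otimes R_j\subseteq R_{j+1}$;
\item $\psi_1\,\alpha\,(E\alpha)=\alpha\,(E\alpha)\,\psi$ and $(E\db)\,\db\,\psi_1=\psi\,(E\db)\,\db$;
\item $\db\alpha=y^{\delta_{i,0}}$ on $E_iN_j$, and $\alpha\db1_{\mathbf i}=y_1^{\delta_{i_1,0}}1_{\mathbf i}$;
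\item $\db\psi_1\alpha-(E\alpha)\,\psi\,(E\db)=-\delta_{i_1,0}\,\delta_{i_2,0}$ on $E_{i_1}(1_{i_2,\dots,i_{j+1}}N_j)$.
\end{enumerate}
Consequently $\mc M=\mc B\Mod$ for an algebra $\mc B$ that receives homomorphisms from the algebras $\mc A\otimes R_j$. A graded lift of the action on $\mc C$ induces a grading on $\mc B$, in which $\alpha$ and $\db$ have degree $\delta_{i,0}$ on the colour $i$.
\end{thm}

\begin{proof}
Take $N\in\mc M$. On $1_\nu\mc E$ the operator $x$ satisfies a polynomial $g$ with roots in $I$. Since $x_1g(x_1)=\alpha g(x)\beta$, each $1_\nu N_j$ is integral and \eqref{eq:BK} applies. Conversely, if (W1) and (W3) hold then $y_1^{n+\delta_{i_1,0}}1_{\mathbf i}=\alpha y^n\db1_{\mathbf i}$, so each $1_\nu N_j$ is again integral.

Let $u(x_1)$ be the invertible operator equal to $x_11_{\mathbf i}$ on $1_{\mathbf i}$ if $i_1\neq0$, and to $1_{\mathbf i}$ if $i_1=0$. Define $u(x_2)$ similarly, and put $\beta=\db\,u(x_1)$. The intertwining properties in Definition~\ref{def:M} and Lemma~\ref{lem:dots} are equivalent to (W1). Relation (M2) together with $x_1=\alpha\beta$ is equivalent to (W3). The maps $\alpha(E\alpha)$ and $(E\beta)\beta$ intertwine the polynomial generators, so they intertwine $t$ with $s_1$ if and only if they intertwine $\psi$ with $\psi_1$. Also $(E\beta)\beta=(E\db)\db\,u(x_1)u(x_2)$, and $u(x_1)u(x_2)$ commutes with $\psi_1$ because it is symmetric. So (M1) is equivalent to (W2).

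It remains to compare (M3) with (W4). Work on the summand in (W4), and put $z_1=x$ and $z_2=Ex_1$. Let $B$ and $B'$ be the left hand sides of (M3) and (W4). Since $\beta\alpha=z_1$ and $(E\alpha)(E\beta)=z_2$, equations \eqref{eq:BK} and \eqref{eq:kappa} give
\begin{equation}\label{eq:braid1}
\beta\psi_1\alpha-(E\alpha)\psi(E\beta)=B\kappa+(z_1-z_2)\eta=(B+1)\kappa-\delta_{i_1,i_2}.
\end{equation}
On the other hand, $u(x_1)\psi_11_{\mathbf i}=\psi_1u(x_2)1_{\mathbf i}$ unless $i_1=i_2\neq0$. In that case $u(x_1)\psi_11_{\mathbf i}=(\psi_1u(x_2)-1)1_{\mathbf i}$ and $\db\alpha=1$. Hence
\begin{equation}\label{eq:braid2}
\beta\psi_1\alpha-(E\alpha)\psi(E\beta)=B'u(z_2)-\delta_{i_1,i_2}(1-\delta_{i_1,0}).
\end{equation}
Comparing \eqref{eq:braid1} and \eqref{eq:braid2}, and noting that $u(z_2)=1$ when $i_2=0$, we obtain
\[
(B+1)\kappa=(B'+\delta_{i_1,0}\delta_{i_2,0})\,u(z_2).
\]
As $\kappa$ and $u(z_2)$ are invertible, (M3) is equivalent to (W4).

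To give $\alpha$ is to let the elements of the bimodule $\mc E$ act as operators $N_j\to N_{j+1}$. Since each $1_\nu\mc E$ is finitely generated projective, to give $\db$ is to let the elements of the dual bimodule act as operators $N_{j+1}\to N_j$. So (W1)--(W4) present an algebra $\mc B$ on these generators over $\bigoplus_j\mc A\otimes R_j$. Given a graded lift, all these relations are homogeneous.
\end{proof}

\section{Categories $\cO$}\label{sec:O}

\subsection{Set up}

Suppose $\mf g$ is a Lie superalgebra and $K$ is a supergroup acting on it, with a compatible inclusion $\Lie K\subseteq\mf g$. A \emph{$(\mf g,K)$-module} is a superspace $M$ with actions of $\mf g$ and of the distribution algebra $\Dist K$. We require that they agree on $\Lie K$ and that $\mf g\otimes M\to M$ is $\Dist K$-linear. Equivalently, $M$ is a module over $\Dist K\otimes_{U(\Lie K)}U(\mf g)$. In characteristic zero it is just a $\mf g$-module.

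Fix a finite-dimensional superspace $A$ and a closed subsupergroup $H\subseteq GL(A)$. Put $\mf a=\mf{gl}(A)$. For any general linear Lie superalgebra, $\Omega$ denotes the Casimir tensor $\sum(-1)^{p_l}e_{kl}\otimes e_{lk}$, where $p_l$ is the parity of the $l$th basis vector.

\begin{defn}\label{def:head}
A \emph{head} is a full subcategory $\mc C$ of the category of $(\mf a,H)$-modules that is closed under subquotients, direct sums and $E=A^*\otimes-$. We require that $\mc C$ has enough projectives and that $E$ has a left adjoint on $\mc C$.
\end{defn}

A head has a Hecke action, with $x=-\Omega$ on $A^*\otimes M$ and with $t$ the super flip of $A^*\otimes A^*$. We fix a head $\mc C$ for the rest of this section.

Let $\mf g=\mf{gl}(A\oplus X)$ consist of matrices with finitely many non-zero entries. Put $W=\mf u^-=A^*\otimes X$ and let $\mf u^+$ be the opposite nilradical. The corresponding subgroups $U^\pm$ are abelian, and $\Dist U^\pm$ is the divided power superalgebra $\Gamma(\mf u^\pm)=\bigoplus_k\big((\mf u^\pm)^{\otimes k}\big)^{\Sg_k}$. We write $S(W)$ for the symmetric superalgebra.

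Let $\mc P$ be the category of $(\mf a,H)$-modules $M$ with a commuting polynomial action of $GL(X)$, such that each $M_\gamma$ lies in $\mc C$ after shifting its parity by $\epsilon|\gamma|$. It contains the outer tensor product $C\boxtimes Y$ of any $C\in\mc C$ and any polynomial module $Y$. The functors of Section~\ref{sec:pol} make sense on $\mc P$, and they commute with $E$. The terms $\Delta$-filtered and $\nabla$-filtered always refer to the action of $GL(X)$.

\begin{defn}
Let $\cO^\pm_\epsilon=\cO^\pm_\epsilon(\mc C)$ be the category of $\big(\mf g,(H\times GL(X))\ltimes U^\pm\big)$-modules whose restriction lies in $\mc P$.
\end{defn}

These are Grothendieck categories. If $\Bbbk=\mathbb C$ and $\mc C$ consists of the unions of modules in an integral parabolic category $\cO$, then the objects of finite length form the category $\cO^{++}_\epsilon$ of \cite{Leo}.

Take $M\in\mc P$. An equivariant map $\mf u^+\otimes M\to M$ kills $e\otimes m$ for all but finitely many root vectors $e$, because $M$ is polynomial. So, by means of $\Omega$, it is the same as a morphism $b:M\to W\otimes M$. Let $c$ be the super flip of $W\otimes W$. A compatible $\mf g$-action on $M$ is then a pair of morphisms $a:W\otimes M\to M$ and $b:M\to W\otimes M$ in $\mc P$ such that
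\begin{gather}
a(1\otimes a)(c\otimes1)=a(1\otimes a),\qquad(c\otimes1)(1\otimes b)b=(1\otimes b)b,\label{eq:comm}\\
ba-(1\otimes a)(c\otimes1)(1\otimes b)=x-\Omega_X.\label{eq:cross}
\end{gather}
Here $\Omega_X$ is the Casimir tensor of $\mf{gl}(X)$ acting on $X\otimes M$. To see \eqref{eq:cross}, write the $\mf u^-\otimes\mf u^+$ component of $\Omega$ as $\sum w_i\otimes w^i$. The left hand side sends $w\otimes m$ to $\sum w_i\otimes[w^i,w]m$. By invariance of $\Omega$, this is the action of minus the Casimir tensor of $\mf a\oplus\mf{gl}(X)$.

\subsection{Schur functors}

\begin{lem}\label{lem:adj}
The Schur functor lifts to exact functors $\ff:\cO^\pm_\epsilon\to\mc M$. The functor $\fg$ lifts to a right adjoint of $\ff:\cO^-_\epsilon\to\mc M$, and $\fh$ lifts to a left adjoint of $\ff:\cO^+_\epsilon\to\mc M$.
\end{lem}

\begin{proof}
Put $N=\ff M$. Then $\ff(W\otimes M)_{j+1}$ is induced from the $\Sg_j$-module $EN_j$. So it is a sum of $j+1$ copies of $EN_j$, indexed by the position of the new factor $X$. By Frobenius reciprocity $\ff a$ and $\ff b$ amount to equivariant maps $\alpha$ and $\beta$, and \eqref{eq:comm} becomes (M1). The operator $\Omega_X$ acts on $X\otimes X$ as the super flip, for either parity. So $\ff\Omega_X$ has diagonal entries zero, and its off-diagonal entries are transpositions. The $(1,1)$ entry of $\ff\eqref{eq:cross}$ is (M2), the $(2,1)$ entry is (M3), and the other entries are conjugate to these. Thus $N\in\mc M$, and the relations of $\mc M$ are exactly the images of \eqref{eq:comm} and \eqref{eq:cross}.

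Now take any $N\in\mc M$ and put $M=\fg N\in\mc P$. By \eqref{eq:proj}, each $W^{\otimes r}\otimes M$ lies in the image of $\fg$. Therefore
\begin{equation}\label{eq:lift}
\Hom_{\mc P}(M',W^{\otimes r}\otimes M)\cong\Hom\big(\ff M',\ff(W^{\otimes r}\otimes M)\big)\quad\text{for all }M'\in\mc P.
\end{equation}
So $\alpha$ and $\beta$ lift uniquely to maps $a$ and $b$, and these satisfy \eqref{eq:comm} and \eqref{eq:cross}. The group $\Sg_k$ acts freely on multilinear monomials, so multiplication induces an isomorphism $\ff S^k(W)\cong\ff\Gamma^k(W)$. By \eqref{eq:lift}, the $k$-fold iterate of $a$ therefore extends uniquely to a map $\Gamma^k(W)\otimes M\to M$. These maps define an action of $\Gamma(W)$, again by \eqref{eq:lift}.

The remaining axiom is that
\[
w(em)=\sum\pm\big(\ad(w_{(1)})e\big)(w_{(2)}m)\qquad(w\in\Gamma^k(W),\ e\in\mf u^+).
\]
The difference of the two sides defines a morphism $\Gamma^k(W)\otimes M\to W\otimes M$ in $\mc P$. It vanishes when $w$ is a product of elements of $W$, because $M$ is a $\mf g$-module. So it is killed by $\ff$, and it is zero by \eqref{eq:lift}. Thus $M\in\cO^-_\epsilon$. Finally, \eqref{eq:lift} shows that a morphism $M'\to M$ in $\mc P$, with $M'\in\cO^-_\epsilon$, commutes with the structure maps if and only if its image under $\ff$ does. This is the adjunction.

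For $M=\fh N$ we reverse the arrows. Morphisms out of $W^{\otimes r}\otimes M$ correspond bijectively to morphisms out of its image under $\ff$. This lifts $a$, $b$ and their relations. An action of $\Gamma(\mf u^+)$ is a coaction $M\to S^k(W)\otimes M$, and this is lifted using $\ff S^k(W)\cong\ff\Gamma^k(W)$. The failure of the remaining axiom is a morphism $W\otimes M\to S^k(W)\otimes M$ whose composite with the symmetrization map $S^k(W)\to W^{\otimes k}$ is zero. Symmetrization becomes injective under $\ff$, so this morphism vanishes.
\end{proof}

\begin{lem}\label{lem:projinj}
The category $\cO^-_\epsilon$ has enough projectives, and they are $\Delta$-filtered. The injectives of $\cO^+_\epsilon$ are $\nabla$-filtered.
\end{lem}

\begin{proof}
The functors $E$ and $X\otimes-$ have left adjoints on $\mc P$. Since $\Gamma^k(W)$ is the kernel of the maps $1-s_r$ on $W^{\otimes k}$, the exact functor $\Gamma^k(W)\otimes-$ has a left adjoint $\fc_k$. An action of $\mf u^+$ on an object of $\mc P$ is a coaction of $\Gamma(W)$, or equivalently an action of the monad $\bigoplus_k\fc_k$. By the PBW theorem, restriction $\cO^-_\epsilon\to\mc P$ therefore has the left adjoint
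\begin{equation}\label{eq:Ind}
\Ind N=\Gamma(W)\otimes\bigoplus\nolimits_k\fc_kN .
\end{equation}
The projectives of $\mc P$ are the summands of sums of modules $Q\boxtimes\Gamma^\gamma$ with $Q$ projective in $\mc C$, and $\fc_k$ preserves projectives. As a $GL(X)$-module, $\Gamma(W)$ is a sum of tensor products of divided and exterior powers. So $\Ind N$ is projective and $\Delta$-filtered when $N$ is projective, and every object is a quotient of such a module.

Dually, the exact functor $S^k(W)\otimes-$ preserves colimits, so it has a right adjoint $\fc^k$. Restriction $\cO^+_\epsilon\to\mc P$ has the right adjoint
\begin{equation}\label{eq:Coind}
\Coind N=S(W)\otimes\prod\nolimits_k\fc^kN .
\end{equation}
If $N$ is injective then so is the product. In each degree it is thus a summand of a finite sum of modules $C\boxtimes S^\gamma$. Also $S(W)$ is a sum of tensor products of symmetric and exterior powers. So $\Coind N$ is $\nabla$-filtered, and every injective is a summand of such a module.
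\end{proof}

\subsection{Super duality}

For $C\in\mc C$ and a partition $\lambda$, let $Y$ be $\Delta(\lambda)$ or $\nabla(\lambda)$. The Verma module $\Ver^\pm(C,Y)\in\cO^\pm_\epsilon$ is induced from $C\boxtimes Y$ with trivial action of $\mf u^+$ and its divided powers. In $\mc P$ we have $\Ver^-(C,Y)=\Gamma(W)\otimes(C\boxtimes Y)$ and $\Ver^+(C,Y)=S(W)\otimes(C\boxtimes Y)$.

By Lemma~\ref{lem:adj} there are adjoint functors
\[
\mathbb S=\fh_{1-\epsilon}\ff_\epsilon:\cO^-_\epsilon\longrightarrow\cO^+_{1-\epsilon},\qquad
\mathbb T=\fg_\epsilon\ff_{1-\epsilon}:\cO^+_{1-\epsilon}\longrightarrow\cO^-_\epsilon .
\]

\begin{thm}\label{thm:SD}
Let $\mc C$ be any head.
\begin{enumerate}[label=(\roman*)]
\item The functors $\mathbb S$ and $\mathbb T$ are inverse exact equivalences between the $\Delta$-filtered modules in $\cO^-_\epsilon$ and the $\nabla$-filtered modules in $\cO^+_{1-\epsilon}$. In characteristic zero they are inverse equivalences of abelian categories.
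\item Their derived functors are inverse equivalences $D(\cO^-_\epsilon)\simeq D(\cO^+_{1-\epsilon})$.
\item $\mathbb S\,\Ver^-(C,\Delta(\lambda))\cong\Ver^+(C,\nabla(\lambda'))$.
\end{enumerate}
\end{thm}

\begin{proof}
After restriction to $GL(X)$, the adjoint pair $(\mathbb S,\mathbb T)$ becomes $(\Theta,\Theta')$. Restriction is exact and detects isomorphisms. So (i) follows from Proposition~\ref{prop:ringel}.

For (ii), represent an object of $D(\cO^-_\epsilon)$ by a K-projective complex $P$ with projective terms. By Lemma~\ref{lem:projinj} and (i), $\mathbb SP$ is a complex of $\nabla$-filtered modules. Let $\mathbb SP\to J$ be a K-injective resolution with injective terms. Its cone is an acyclic complex of $\nabla$-filtered modules, so it remains acyclic under $\mathbb T$. Hence the unit $P\cong\mathbb T\mathbb SP\to\mathbb TJ$ is a quasi-isomorphism. The same argument with the roles exchanged applies to the counit.

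For (iii), $\ff$ takes both Verma modules to the object generated freely under $\alpha$, subject to (M1), by $C\boxtimes\ff_\epsilon\Delta(\lambda)\cong C\boxtimes\ff_{1-\epsilon}\nabla(\lambda')$. On this object $\beta$ is determined by (M2), (M3) and its vanishing in the lowest degree. The second Verma module is $\nabla$-filtered, so it is recovered by applying $\fh$.
\end{proof}

The passage to derived categories cannot be avoided.

\begin{prop}\label{prop:noabelian}
Suppose $\operatorname{char}\Bbbk=p>0$, and take $0\neq C\in\mc C$. For any choice of signs, no equivalence $\cO^\pm_\epsilon\to\cO^\pm_{1-\epsilon}$ takes $\Ver(C,\Delta(\lambda))$ to $\Ver(C,\Delta(\lambda'))$ for all $\lambda$. Nor does any take it to $\Ver(C,\nabla(\lambda'))$ for all $\lambda$.
\end{prop}

\begin{proof}
A morphism between Verma modules induced from the same degree is the same as a morphism between the inducing modules, and one is surjective if and only if the other is. Take $\lambda=(p-1,1)$ and $\mu=(p)$. There is a non-zero map $C\boxtimes\Delta(\lambda)\to C\boxtimes\Delta(\mu)$, but there is no surjection, since the weight $\mu$ does not occur in $\Delta(\lambda)$. On the other side $\Delta(\mu')=\nabla(\mu')=\bigwedge^p$ is irreducible and does not contain the weight $\lambda'$. So there is no non-zero map $C\boxtimes\Delta(\lambda')\to C\boxtimes\Delta(\mu')$. By Proposition~\ref{prop:ringel} there is a non-zero, hence surjective, map $\nabla(\lambda')\to\nabla(\mu')$.
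\end{proof}

\subsection{Categorical action}\label{subsec:action}

Identify $X$ with $X\oplus\Bbbk v$ for an extra basis vector $v$. For $M\in\cO^\pm_\epsilon$, let $\partial M\in\cO^\pm_\epsilon$ be the subspace on which the weight of $v$ has coefficient one. When $\mc C$ is closed under $A\otimes-$, this functor is right adjoint to the translation functor $(A\oplus X)\otimes-$: a map $\Phi$ out of $(A\oplus X)\otimes M$ corresponds to $m\mapsto\Phi(v\otimes m)$.

The functor $\partial$ is exact and preserves $\Delta$-filtered and $\nabla$-filtered modules. It corresponds under $\ff$, $\fg$ and $\fh$ to the functor $\partial$ on $\mc M$. By Proposition~\ref{prop:ringel} and Lemmas~\ref{lem:adj} and \ref{lem:projinj}, $\ff$ is fully faithful on the $\Delta$-filtered modules of $\cO^-_\epsilon$, which include the projectives. It is also fully faithful on the $\nabla$-filtered modules of $\cO^+_\epsilon$, which include the injectives. So the Hecke action on $\mc M$ lifts uniquely to Hecke actions on $\cO^\pm_\epsilon$. By construction there is an isomorphism $\mathbb S\partial\cong\partial\mathbb S$ compatible with these actions. In this sense super duality is \emph{strongly equivariant}.

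\section{Graded lifts}\label{sec:graded}

\subsection{Graded super duality}

\begin{thm}\label{thm:graded}
Let $\mc C$ be a head whose Hecke action is finite. Then the Hecke actions on the four categories $\cO^\pm_\epsilon$ are finite.
\begin{enumerate}[label=(\roman*)]
\item A graded lift of the action on $\mc C$ induces graded lifts ${}^{\mathrm{gr}}\cO^\pm_\epsilon$ of these categories and their actions. Super duality lifts to a strongly equivariant graded equivalence
\[
D\big({}^{\mathrm{gr}}\cO^-_\epsilon\big)\simeq D\big({}^{\mathrm{gr}}\cO^+_{1-\epsilon}\big).
\]
In characteristic zero this is an equivalence of graded abelian categories.
\item Conversely, if the action on one of the four categories has a graded lift, then so does the action on $\mc C$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\gamma$ run over compositions with positive parts. The functors $M\mapsto1_\nu M_\gamma$ on $\cO^\pm_\epsilon$ are exact and jointly faithful, and they commute with sums and products. So they identify $\cO^\pm_\epsilon$ with $\mc A^\pm\Mod$ for an algebra $\mc A^\pm$ with idempotents $1_{\nu,\gamma}$. On $\cO^-_\epsilon$ the functor $1_{\nu,\gamma}$ is represented by $P_{\nu,\gamma}=\Ind(\mc A1_\nu\boxtimes\Gamma^\gamma)$. On $\cO^+_\epsilon$ its dual is represented by $J_{\nu,\gamma}=\Coind((1_\nu\mc A)^*\boxtimes S^\gamma)$. By \eqref{eq:Ind} and \eqref{eq:Coind}, each idempotent cuts out a finite-dimensional subspace of these modules. Hence $\mc A^\pm$ is locally finite. We have $1_{\nu,\gamma}\partial M=1_{\nu,(\gamma,1)}M$, and the eigenvalues of the dot lie in $I$ by the proof of Theorem~\ref{thm:presentation}. So the actions are finite.

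(i) Write $\mc M=\mc B\Mod$ with $\mc B$ graded as in Theorem~\ref{thm:presentation}. Put $j=|\gamma|$, and let $1_{\nu,j}\in\mc B$ be the idempotent that cuts out $1_\nu N_j$. Let $Y^\gamma=\ff_\epsilon\Gamma^\gamma$, and let $Z^\gamma$ and $\bar Z^\gamma$ be the graded left and right $R_j$-modules attached to it by Lemma~\ref{lem:perm}. Define graded left and right $\mc B$-modules
\[
L_{\nu,\gamma}=\mc B1_{\nu,j}\otimes_{R_j}Z^\gamma,\qquad
K_{\nu,\gamma}=\bar Z^\gamma\otimes_{R_j}1_{\nu,j}\mc B .
\]
For $N\in\mc M$ we have
\begin{align*}
1_\nu(\fg N)_\gamma&=\Hom_{\Sg_j}(Y^\gamma,1_\nu N_j)=\Hom_{\mc B}(L_{\nu,\gamma},N),\\
1_\nu(\fh N)_\gamma&=Y^\gamma\otimes_{\Sg_j}1_\nu N_j=K_{\nu,\gamma}\otimes_{\mc B}N .
\end{align*}
By the adjunctions of Lemma~\ref{lem:adj}, it follows that $\ff P_{\nu,\gamma}\cong L_{\nu,\gamma}$ and $\ff J_{\nu,\gamma}\cong K_{\nu,\gamma}^*$. As observed in \S\ref{subsec:action}, $\ff$ is fully faithful on the $P_{\nu,\gamma}$ and on the $J_{\nu,\gamma}$. So $\mc A^-$ is the algebra of homomorphisms between the modules $L_{\nu,\gamma}$, and $\mc A^+$ is the algebra of homomorphisms between the modules $K_{\nu,\gamma}$. These modules are graded and finitely generated, because $1_{\nu,j}\mc B1_{\nu,j}$ is integral over $AH_j$. Therefore $\mc A^\pm$ is graded.

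The right exact functor $\mathbb S=\fh\ff$ is given by tensoring with the graded bimodule
\[
\mc S=\bigoplus K_{\mu,\delta}\otimes_{\mc B}L_{\nu,\gamma},
\]
where the modules $L$ are formed with $\epsilon$ and the modules $K$ with $1-\epsilon$.

Adding a strand on the right is a graded, non-unital endomorphism of $\mc B$. Extension of scalars along it takes $L_{\nu,\gamma}$ to $L_{\nu,(\gamma,1)}$ and $K_{\nu,\gamma}$ to $K_{\nu,(\gamma,1)}$, since $Z^\gamma$ and $\bar Z^\gamma$ are induction products. So it induces compatible graded endomorphisms of $\mc A^\pm$ and $\mc S$, and $\partial$ is restriction along them. The quiver Hecke generators on the added strands act homogeneously. This grades the actions and the isomorphism $\mathbb S\partial\cong\partial\mathbb S$.

By Theorem~\ref{thm:SD}, the modules $\mathbb SP_{\nu,\gamma}$ are compact generators of $D(\mc A^+\Mod)$. They have no higher self-extensions, and their algebra of homomorphisms is $\mc A^-$. A graded module with a finite resolution by finitely generated projectives has such a graded resolution. So derived homomorphisms from $\mathbb SP_{\nu,\gamma}$ to a graded complex are the direct sum of their graded pieces. It follows that the shifts of the $\mathbb SP_{\nu,\gamma}$ have the same three properties in the graded derived category. Thus $\mc S$ induces a graded derived equivalence. In characteristic zero the $\mathbb SP_{\nu,\gamma}$ are projective generators, so the equivalence is abelian.

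(ii) Let $e=\sum_\nu1_{\nu,\varnothing}$. The functor $M\mapsto eM=M_0$ has the Verma functor $C\mapsto\Ver^\pm(C,\Delta(\varnothing))$ as a fully faithful left adjoint. So $e\mc A^\pm e=\mc A$, and $\mc A$ inherits a grading. The iterate of $\alpha$ is an isomorphism $E^rC\to(\partial^r\Ver^\pm(C,\Delta(\varnothing)))_0$. By (M1) and Lemma~\ref{lem:dots} it is $AH_r$-linear. Hence $\mc E$ is the $e$-corner of the bimodule defining $\partial$, and multiplication identifies $\mc E^{\otimes r}$ with the $e$-corner of the bimodule defining $\partial^r$. This identification is homogeneous, so the action on $\mc C$ is graded.
\end{proof}

\begin{rmk}
Over $\mathbb C$, \cite[Theorem~5.11]{BLW} provides a graded lift of every integral parabolic category $\cO$ of $\mf a$ together with its translation functors. The mates of its quiver Hecke generators give a graded lift of the action on $E$, after shifting the labels in $I$ by a constant. So Theorem~\ref{thm:graded} contains a graded super duality for the categories of \cite{Leo}, with no appeal to uniqueness of categorifications.
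\end{rmk}

\subsection{Heads in odd characteristic}

From now on $\operatorname{char}\Bbbk=p>2$ and $H=G=GL(A)$, where $A$ has dimension $m|n$. Call a $G$-module \emph{antipolynomial} if it is a polynomial representation of $GL(A^*)$. Let $\mathsf d$ be the product of the determinants of the two even diagonal blocks of a matrix. The powers $\mathsf d^{p^r}$ with $r\geq1$ are characters of $G$. Since $\Bbbk[G]$ is the localization at $\mathsf d$ of the coordinate ring of the space of matrices \cite{BKu}, every finite-dimensional $G$-module becomes antipolynomial after tensoring with $\mathsf d^{-p^r}$ for large $r$. Such a twist does not affect $E$, $x$ or $t$.

\begin{prop}\label{prop:GL}
The antipolynomial $G$-modules form a head. Its Hecke action is finite and has a graded lift, with the weight idempotents as distinguished idempotents. The same holds for the subcategory of modules with weights in any set that is closed under adding weights of $A^*$.
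\end{prop}

\begin{proof}
Put $T_d=(A^*)^{\otimes d}=E^d(\Bbbk)$. Antipolynomial modules are the modules over the sum $\mc A$ of the Schur superalgebras $\End_{\Sg_d}(T_d)$ \cite[\S5]{BKu}. These are finite-dimensional, and $E$ is exact and raises the degree by one.

The algebra $AH_d$ acts on $T_d$ with $x_d=0$, so it acts through $AH_d/(x_d)=\Bbbk\Sg_d$. Under \eqref{eq:BK}, this is the quotient of $R_d$ by the homogeneous ideal generated by the elements $y_d^{\delta_{i_d,0}}1_{\mathbf i}$. Each weight space of $T_d$ is a module $Y$ as in Lemma~\ref{lem:perm}. So $Y\cong\Bbbk\Sg_d\otimes_{R_d}Z$ is graded. This grades $T_d$ and $\mc A$, with homogeneous weight idempotents.

Since $E$ is exact, in degree $d$ we have
\[
E^r(\mc A)=\Hom_{\Sg_d}(T_d,E^rT_d)=\Hom_{\Sg_d}(T_d,T_{r+d}).
\]
Here $\Bbbk\Sg_d$ acts on the last $d$ factors, and it is a graded subalgebra of $\Bbbk\Sg_{r+d}$. So $\mc E=E(\mc A)$ is graded, and the isomorphism $\mc E^{\otimes r}\cong E^r(\mc A)$, which is given by composition, is homogeneous. The Hecke action on $E^r(\mc A)$ is the action of $R_r\subseteq R_{r+d}$ on $T_{r+d}$, which is homogeneous.

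For the last assertion, pass to the quotient of $\mc A$ by the homogeneous ideal generated by the remaining weight idempotents.
\end{proof}

Thus Theorem~\ref{thm:graded} applies to these heads, whose twists contain every finite-dimensional $GL(m|n)$-module.

\subsection{Arbitrary parabolic type}

Fix a type as in \cite{Leo}: a decomposition of $A$ into consecutive blocks of sizes $n_1,\dots,n_l$ and pure parities $c_1,\dots,c_l$. Let $Q=L\ltimes U$ and $Q^-$ be the corresponding opposite parabolic subgroups of $G$. Fix a weight $\omega$. Let $\Pi$ be the set of weights $\nu$ such that
\[
(w\nu)_1+\dots+(w\nu)_i\leq\omega_1+\dots+\omega_i
\]
for all $i$ and all $w$ in the Weyl group of $L$. It is closed under adding weights of $A^*$ and roots of $\Lie Q^-/\Lie L$.

The weight modules over $\Dist G$ with weights in $\Pi$ form a head $\mc C_\Pi$. It is a truncation of the parabolic category $\cO$ with divided powers, and each finitely generated module in that category lies in some $\mc C_\Pi$.

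Put $\zeta(\nu)=\sum_{b=1}^l(\nu_1+\dots+\nu_{n_1+\dots+n_b})$. For $d\geq0$ let
\[
\Sigma=\{\nu\in\Pi\mid\zeta(\omega-\nu)\leq d\},
\]
a finite set. Let $\cO^\pm_\epsilon(\omega,d)$ be the Serre quotient of $\cO^\pm_\epsilon(\mc C_\Pi)$ by the modules that have no $A$-weight in $\Sigma$.

\begin{thm}\label{thm:types}
For every odd prime $p$, every type and all $\omega$ and $d$, the categories $\cO^\pm_\epsilon(\omega,d)$ have graded lifts. Super duality induces a graded equivalence
\[
D\big({}^{\mathrm{gr}}\cO^-_\epsilon(\omega,d)\big)\simeq D\big({}^{\mathrm{gr}}\cO^+_{1-\epsilon}(\omega,d)\big).
\]
\end{thm}

\begin{proof}
For an algebra with weight idempotents, we call its truncation to the weights in $\Sigma$ its \emph{corner}. We will compare the corners of three heads.

Take $r$ with $p^r>d$. Let $\mc C''$ be the head of weight modules over $\Dist(G_rL)$ with weights in $\Pi$, where $G_r$ is the Frobenius kernel. For $\nu\in\Sigma$, let $N_\nu$ represent the functor $M\mapsto M_\nu^*$ on $\Dist Q^-$-modules with weights in $\Pi$. This is a finite-dimensional $Q^-$-module with weights in $\Sigma$. The injectives representing the same functor on $\mc C_\Pi$ and $\mc C''$ are coinduced from $N_\nu$. They are $\Bbbk[U]\otimes N_\nu$ and $\Bbbk[U_r]\otimes N_\nu$, because a divided power of order at least $p^r$ of a root vector outside $L$ changes $\zeta$ by more than $d$. For the same reason they have the same weight spaces in $\Sigma$. So restriction $\mc C_\Pi\to\mc C''$ induces an isomorphism of corners.

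View $\Bbbk[U]\otimes N_\nu$ as the space of $Q^-$-equivariant functions from the big cell $Q^-U$ to $N_\nu$. The big cell is the locus $f\neq0$, where $f$ is the product of the values of $\mathsf d$ on the $l$ leading principal block submatrices. The function $f^{p^r}$ is pulled back from the even subgroup along the $r$th Frobenius morphism. So it is semi-invariant for $Q^-$ on the left and for $Q$ on the right, with weight $\chi$ divisible by $p^r$. Multiplication by $f^{p^r}$ thus identifies the weight spaces of the module coinduced from $N_\nu$ with those of the module coinduced from $N_\nu\otimes\chi$.

Choose $r$ so large that this multiplication takes all weight spaces in $\Sigma$, for all $\nu\in\Sigma$, to regular functions on $G$. These functions generate finite-dimensional $G$-modules. After a further twist by $\mathsf d^{-p^{r'}}$ with $r'\geq r$, which we absorb into $\chi$, these modules are antipolynomial. Let $\mc C'$ be the head of antipolynomial modules with weights in $\Pi+\chi$. Its injectives are the largest antipolynomial submodules of the injectives of $\mc C_{\Pi+\chi}$. We have just seen that those indexed by $\Sigma+\chi$ lose no weight spaces in $\Sigma+\chi$. Since $\chi$ is a character of $G_rL$ on which $\mf a$ acts trivially, the functor $\mc C'\to\mc C''$, $M\mapsto M\otimes\chi^{-1}$, commutes with the Hecke actions. It also induces an isomorphism of corners.

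Both functors to $\mc C''$ induce functors between the corresponding categories $\cO^\pm_\epsilon$, and these commute with $\mathbb S$. We claim that they induce isomorphisms between the corners of the algebras $\mc A^\pm$. A weight space of $\Gamma^k(W)\otimes N$ is a finite sum of weight spaces of $N$, indexed by a subset of a monomial basis of $\Gamma^k(W)$. So for each of the three heads, $\fc_k(\mc A1_\nu\boxtimes\Gamma^\gamma)$ is a sum of modules $\mc A1_{\nu'}\boxtimes\Gamma^{\gamma'}$ over the same index set. If $\nu\in\Sigma$ then each $\nu'$ lies in $\Sigma$ or outside $\Pi$, and in the latter case the summand is zero. Tensoring with $\Gamma(W)$ does not increase $\zeta$. By \eqref{eq:Ind}, the weight spaces of $P_{\nu,\gamma}$ in $\Sigma$ are therefore built naturally from the corner of $\mc A$. By \eqref{eq:Coind} the same is true of $J_{\nu,\gamma}$. This proves the claim.

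The functors $\mathbb S$ and $\mathbb T$ are computed on each $A$-weight space separately, so they descend to the corners. The projectives of $\cO^-_\epsilon(\omega,d)$ are summands of sums of the $P_{\nu,\gamma}$ with $\nu\in\Sigma$, and the injectives of $\cO^+_{1-\epsilon}(\omega,d)$ are summands of products of the $J_{\nu,\gamma}$ with $\nu\in\Sigma$. So the proof of Theorem~\ref{thm:SD} shows that the corner of the bimodule $\mc S$ gives a derived equivalence. By the claim, this bimodule and the two corner algebras may be computed from the head $\mc C'$. There they are graded, by Proposition~\ref{prop:GL} and Theorem~\ref{thm:graded}. The equivalence lifts to graded derived categories by the last paragraph of the proof of Theorem~\ref{thm:graded}(i).
\end{proof}

\end{document}
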